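\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}

\title[Common and upper frequently hypercyclic subspaces]{A short proof of the criteria for common and upper frequently hypercyclic subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of B\`es and Menet on closed subspaces whose orbits tend to zero along prescribed blocks of integers. One application of Baire's theorem replaces their double induction. The same argument lets the orbits follow, up to a scalar, the orbit of any given vector. As a result, their criteria for upper frequently hypercyclic subspaces and for common hypercyclic subspaces reduce to the existence of a single vector of the required kind.
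\end{abstract}

\maketitle

\section{Introduction}

In what follows $X$ is an infinite-dimensional Fr\'echet space with a continuous norm, $Y$ is a separable Fr\'echet space, and $L(X,Y)$ is the space of continuous linear maps between them. Scalars may be real or complex, and $\N=\{1,2,\dots\}$.

Given $(T_n)$ in $L(X,Y)$ and $x\in X$, consider the sets $\{n:T_nx\in V\}$, where $V\subset Y$ is open and non-empty. The vector $x$ is \emph{hypercyclic} if all these sets are non-empty. It is \emph{frequently hypercyclic} if they all have positive lower density, and \emph{$\U$-frequently hypercyclic} if they all have positive upper density. A \emph{common hypercyclic vector} for a family of sequences is one that is hypercyclic for each member. A \emph{$\U$-frequently hypercyclic subspace}, or a \emph{common hypercyclic subspace}, is a closed infinite-dimensional subspace whose non-zero vectors all have the property named.

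\subsection{The theorem of B\`es and Menet and its two criteria}

Montes \cite{Montes} obtained hypercyclic subspaces from a closed infinite-dimensional subspace $M_0$ on which the operators tend pointwise to zero. Le\'on and M\"uller \cite{LM}, and Menet \cite{Menet} in Fr\'echet spaces, replaced $M_0$ by a decreasing sequence of subspaces $(M_k)$, which is easier to find. B\`es and Menet \cite{BM} carried this over to $\U$-frequently hypercyclic and common hypercyclic subspaces. Their results use the following notions.

\begin{definition}
Let $(M_k)$ be a non-increasing sequence of closed infinite-dimensional subspaces of $X$. A sequence $(T_k)$ is \emph{equicontinuous along $(M_k)$} if to each continuous seminorm $q$ on $Y$ there corresponds a continuous seminorm $p$ on $X$ with
\[
q(T_kx)\le p(x)\qquad(k\in\N,\ x\in M_k).
\]
A family of sequences is \emph{uniformly equicontinuous along $(M_k)$} if, for each $q$, one $p$ serves all its members. The symbol $(M_k)$ will always stand for subspaces of this kind.

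A \emph{chain} of a set $\Lambda$ is a non-decreasing sequence of subsets with union $\Lambda$. For $\phi:\N\to\N$, we call \emph{$\phi$-set} any set of integers of the form $\bigcup_{s\ge1}[k_s,k_s+\phi(k_s)]$ with $1\le k_1<k_2<\cdots$.
\end{definition}

The main theorem of \cite{BM} is the following.

\begin{theorem}[{\cite[Theorem 2.3]{BM}}]\label{T:main}
Let $T_{k,\lambda}\in L(X,Y)$ for $k\in\N$ and $\lambda\in\Lambda$. Assume that there are chains $(\Lambda^0_n)$, $(\Lambda^1_n)$, $(\Lambda^2_n)$ of $\Lambda$ and a sequence $(M_k)$ such that, for every $n$,
\begin{enumerate}
\item[(i)] $\{T_{k,\lambda}\}_{\lambda\in\Lambda^0_n}$ is equicontinuous for each $k$;
\item[(ii)] for all $x$ in a dense set, which may depend on $n$, $T_{k,\lambda}x\to0$ uniformly on $\Lambda^1_n$ as $k\to\infty$;
\item[(iii)] $\{(T_{k,\lambda})_k\}_{\lambda\in\Lambda^2_n}$ is uniformly equicontinuous along $(M_k)$.
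\end{enumerate}
Then for every $\phi:\N\to\N$ there are a $\phi$-set $I$ and a closed infinite-dimensional subspace $M_0$ such that
\[
T_{k,\lambda}x\xrightarrow[k\to\infty]{k\in I}0\qquad(x\in M_0,\ \lambda\in\Lambda).
\]
\end{theorem}

The applications in \cite{BM} to weighted shifts and differential operators rest on the next two criteria. The hypotheses (FUC) and (CHC) are recalled in Subsection~\ref{S:criteria}.

\begin{theorem}[{\cite[Theorems 3.3 and 3.4]{BM}}]\label{T:U}
Let $(T_n)$ satisfy {\rm(FUC)}, and let $(n_k)$ be strictly increasing and of positive upper density. Each of the following conditions implies that $(T_n)$ has a $\U$-frequently hypercyclic subspace:
\begin{enumerate}
\item[(A)] $T_{n_k}\to0$ pointwise on a dense set, and $(T_{n_k})$ is equicontinuous along some $(M_k)$;
\item[(B)] $T_{n_k}\to0$ pointwise on a closed infinite-dimensional subspace $M_0$.
\end{enumerate}
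\end{theorem}

\begin{theorem}[{\cite[Theorems 4.1 and 4.2]{BM}}]\label{T:C}
Let $\{(T_{k,\lambda})_k\}_{\lambda\in\Lambda}$ satisfy {\rm(CHC)}. Each of the following conditions implies that it has a common hypercyclic subspace:
\begin{enumerate}
\item[(A)] condition {\rm(iii)} of Theorem~\ref{T:main} holds for some chain, some $(M_k)$ and all $n$;
\item[(B)] there is a closed infinite-dimensional subspace $M_0$ on which $T_{k,\lambda}\to0$ pointwise for every $\lambda$.
\end{enumerate}
\end{theorem}

\subsection{Earlier proofs and related work}

In \cite{BM}, Theorem~\ref{T:main} is proved by correcting each vector of a basic sequence infinitely many times. The doubly indexed corrections and the integers $k_s$ are built together, subject to five conditions. The theorem then serves to reduce case (A) of each criterion to case (B). Case (B) of Theorem~\ref{T:U} is derived from the theorem of Bonilla and Grosse-Erdmann on frequently hypercyclic subspaces \cite{BGsub}. Case (B) of Theorem~\ref{T:C}, which extends a result of Bayart \cite{Bayart}, takes a second double induction. The reduction to it also needs a proof that (CHC) passes to suitable $\phi$-sets.

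We know of no other proof of Theorem~\ref{T:main}; it is quoted as a tool in \cite{Menet2}. Related recursive constructions appear in the work of L\'opez-Mart\'inez on recurrent subspaces \cite{Lopez}, and in that of Albuquerque, Alves, Botelho and F\'avaro on weighted shifts \cite{AABF}. Barbosa \cite{Barbosa} recently removed the Hypercyclicity Criterion from the spectral characterization of hypercyclic subspaces, for one operator on a complex Banach space.

\subsection{Main result and outline}

In Section~\ref{S:tool} we show that, under hypotheses slightly weaker than those of Theorem~\ref{T:main}, \emph{for any $z\in X$ there is a closed infinite-dimensional subspace in which every non-zero vector has a non-zero multiple whose orbits are asymptotic to those of $z$ along a $\phi$-set} (Theorem~\ref{T:follow}). The idea is to choose generically both a perturbation $(x_n)$ of a basic sequence and the set $A$ of indices to be kept. Finite sets $A$ are dense in $\{0,1\}^{\N}$, and for finite $A$ the estimate we need is immediate from (ii). Baire's theorem then provides an infinite $A$, together with the blocks.

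Taking $z=0$ gives Theorem~\ref{T:main}. Taking for $z$ a $\U$-frequently hypercyclic vector, or a common hypercyclic vector, gives Theorems~\ref{T:U} and~\ref{T:C} in Sections~\ref{S:U} and~\ref{S:C}. No further subspace has to be constructed, and cases (A) and (B) are treated together.

Several ingredients are borrowed. Lemma~\ref{L:basic} is Mazur's construction combined with the principle of small perturbations; see \cite{Petersson,Menet} for Fr\'echet spaces. The splitting \eqref{E:split} is the usual one in this subject \cite{LM,Menet,BM,Lopez}, and the use of a function $\phi$ to preserve largeness is from \cite{BM}. Category arguments for hypercyclic subspaces go back to Chan \cite{Chan}, who worked in the algebra of operators. The compactness step in Theorem~\ref{T:oneC} is standard, and a similar one is used in \cite{Barbosa}. Lemma~\ref{L:CS} is the argument of Costakis and Sambarino \cite{CS}; see also \cite[Chapter 11]{GP}. We include proofs of both lemmas.

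\subsection{Two criteria for the existence of single vectors}\label{S:criteria}

A collection of series is called \emph{uniformly unconditionally convergent} if, for each continuous seminorm $q$ and each $\varepsilon>0$, there is $C\in\N$ with the following property: in every series of the collection, every finite sum of distinct terms with indices at least $C$ has $q$-seminorm less than $\varepsilon$.

\begin{definition}[{\bf Frequent Universality Criterion}]
The sequence $(T_n)_{n\ge0}$ satisfies (FUC) if there are a dense set $Y_0\subset Y$ and maps $S_n:Y_0\to X$ such that, for each $y\in Y_0$, we have $T_nS_ny\to y$, the series $\sum_nS_ny$ converges unconditionally, and the series
\[
\sum_{j=1}^kT_kS_{k-j}y,\qquad\sum_{j=1}^\infty T_kS_{k+j}y\qquad(k\ge0)
\]
are uniformly unconditionally convergent.
\end{definition}

Bonilla and Grosse-Erdmann \cite{BG} proved that \emph{a sequence satisfying {\rm(FUC)} has a frequently hypercyclic vector}. This is the only result from linear dynamics that we use without proof, and it is needed only for Theorem~\ref{T:U}.

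\begin{definition}[{\bf Common Hypercyclicity Criterion}]
Let $\Lambda\subset\R$ be an open interval. The family $\{(T_{k,\lambda})_{k\ge0}\}_{\lambda\in\Lambda}$ satisfies (CHC) if all the maps $\lambda\mapsto T_{k,\lambda}x$ are continuous and each compact $K\subset\Lambda$ admits dense sets $X_0\subset X$, $Y_0\subset Y$ and maps $S_{k,\mu}:Y_0\to X$ $(k\ge0,\ \mu\in K)$ as follows. For all $x\in X_0$ and $y\in Y_0$, with all parameters ranging over $K$:
\begin{enumerate}
\item the series $\sum_{j=0}^kT_{k,\lambda}S_{k-j,\mu_j}y$, for $k\ge0$ and $\lambda\ge\mu_0\ge\dots\ge\mu_k$, are uniformly unconditionally convergent;
\item so are the series $\sum_{j\ge0}T_{k,\lambda}S_{k+j,\mu_j}y$, for $k\ge0$ and $\lambda\le\mu_0\le\mu_1\le\cdots$;
\item for each continuous seminorm $q$ and $\varepsilon>0$ there are $\delta_k>0$ with $\sum_k\delta_k=\infty$ such that $q(T_{k,\lambda}S_{k,\mu}y-y)<\varepsilon$ whenever $0\le\mu-\lambda<\delta_k$;
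\item $T_{k,\lambda}x\to0$ uniformly on $K$;
\item the series $\sum_{j\ge0}S_{j,\mu_j}y$, for $\mu_0\le\mu_1\le\cdots$, are uniformly unconditionally convergent.
\end{enumerate}
\end{definition}

\section{Main tool: following one orbit along blocks}\label{S:tool}

\begin{theorem}\label{T:follow}
Let $T_{k,\lambda}\in L(X,Y)$ for $k\in\N$ and $\lambda\in\Lambda$. Assume that there are a chain $(\Lambda_l)$ of $\Lambda$ and a sequence $(M_k)$ such that
\begin{enumerate}
\item[(a)] $\{T_{k,\lambda}\}_{\lambda\in\Lambda_l}$ is equicontinuous for all $k$ and $l$;
\item[(b)] for each $l$ there is a dense set $X_l\subset X$ such that $T_{k,\lambda}x\to0$ uniformly on $\Lambda_l$ for every $x\in X_l$;
\item[(c)] for each $\lambda$, the sequence $(T_{k,\lambda})_k$ is equicontinuous along $(M_k)$.
\end{enumerate}
Let $z\in X$ and $\phi:\N\to\N$. Then there are a closed infinite-dimensional subspace $M$, linear functionals $(a_m)_{m\ge1}$ separating the points of $M$, and $\phi$-sets $(I_m)_{m\ge1}$ such that
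\[
T_{k,\lambda}\bigl(x-a_m(x)z\bigr)\xrightarrow[k\to\infty]{k\in I_m}0\qquad(m\in\N,\ x\in M,\ \lambda\in\Lambda).
\]
\end{theorem}

Theorem~\ref{T:main} is a special case: put $\Lambda_l=\Lambda_l^0\cap\Lambda_l^1$ and $z=0$, and take $M_0=M$ and $I=I_1$.

Fix increasing sequences of norms $(p_j)$ on $X$ and of seminorms $(q_j)$ on $Y$ that define the topologies. We write $\delta_{mn}$ for the Kronecker symbol. The following classical lemma involves no operators.

\begin{lemma}\label{L:basic}
There are vectors $u_n\in M_n$ with the following property. If $p_n(x_n-u_n)<2^{-n-3}$ for all $n$, then the closed span $E$ of $(x_n)$ carries continuous linear functionals $a_n$ such that $a_m(x_n)=\delta_{mn}$ and, for every $x\in E$,
\[
x=\sum_na_n(x)x_n,\qquad\sup_n|a_n(x)|<\infty,\qquad\sum_na_n(x)u_n\ \text{ converges.}
\]
\end{lemma}

\begin{proof}
Start with $u_1\in M_1$, $p_1(u_1)=1$. Let $u_1,\dots,u_n$ be chosen, with span $F_n$. For each $j\le n$, the Hahn--Banach theorem and the compactness of the $p_j$-unit sphere of $F_n$ give finitely many functionals $f$ with $|f|\le p_j$ on $X$ and $p_j\le2\max|f|$ on $F_n$. Take $u_{n+1}\in M_{n+1}$ with $p_1(u_{n+1})=1$ in the kernel of all functionals selected so far. Then every finite sum $u=\sum b_iu_i$ satisfies
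\[
p_j\Big(\sum_{i\le n}b_iu_i\Big)\le2p_j(u)\quad(j\le n),\qquad\text{and hence}\qquad|b_n|\le4p_1(u).
\]
So the coefficients $b_n=b_n(u)$ extend continuously to the closed span $F$ of $(u_n)$, with the same inequalities. By the first inequality and density, $u=\sum b_n(u)u_n$ for all $u\in F$.

For $u\in F$ put $Ju=u+\sum b_n(u)(x_n-u_n)=\sum b_n(u)x_n$. Then
\[
p_j(Ju-u)\le c_jp_1(u),\qquad\text{where }c_j=4\sum_np_j(x_n-u_n)<\infty\text{ and }c_1\le\tfrac12.
\]
Thus $J$ is continuous and $p_1(u)\le2p_1(Ju)$, whence $p_j(u)\le(1+2c_j)p_j(Ju)$ for all $j$. Therefore $J$ is an isomorphism of $F$ onto a closed subspace. This subspace is $E$, because $Ju_n=x_n$. Take $a_n=b_n\circ J^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:follow}]
By (a), the seminorms $\|x\|_{l,k}=\sup_{\lambda\in\Lambda_l}q_l(T_{k,\lambda}x)$ are continuous (with $\sup\emptyset=0$), and they are non-decreasing in $l$. With $(u_n)$ as in Lemma~\ref{L:basic}, consider the non-empty open sets
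\[
U_n=\Big\{x\in X:\ p_n(x-u_n)<2^{-n-3},\ \max_{k\le n}\|x-u_n\|_{n,k}<2^{-n}\Big\}.
\]
The product $\Omega=\{0,1\}^{\N}\times\prod_nU_n$ is completely metrizable. We write its points as $(A,(x_n))$ with $A\subset\N$, and define continuous functions on it by
\[
h^m_{l,k}=\sum_{n\in A,\ n\le k}\|x_n-\delta_{mn}z\|_{l,k}.
\]

Fix $m$ and $l$. The points with $A$ finite and $x_n\in\delta_{mn}z+X_l$ for all $n$ are dense in $\Omega$. At each of them $h^m_{l,k}\to0$ as $k\to\infty$, by (b). Hence the open set
\[
G^m_l=\bigcup_{j\ge l}\ \bigcap_{k=j}^{j+\phi(j)}\{h^m_{l,k}<1/l\}
\]
is dense. The sets $\{A\not\subset[1,l]\}$ are open and dense too. By Baire's theorem we can fix a point $(A,(x_n))$ that lies in every $G^m_l$ and has $A$ infinite. Since $h^m_{l,k}$ is non-decreasing in $l$, for each $m$ there are $k_1<k_2<\cdots$ such that $h^m_{s,k}<1/s$ for $k\in[k_s,k_s+\phi(k_s)]$. Let $I_m$ be the union of these blocks. Then
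\begin{equation}\label{E:head}
h^m_{l,k}\xrightarrow[k\to\infty]{k\in I_m}0\qquad\text{for every }l.
\end{equation}

Let $M$ be the closed span of $\{x_n:n\in A\}$, and let $(a_n)$ be given by Lemma~\ref{L:basic}. Then $M$ is infinite-dimensional, the $a_n$ separate its points, and $a_n$ vanishes on $M$ for $n\notin A$. Take $x\in M$, and write $\alpha_n=a_n(x)$ and $C=\sup_n|\alpha_n|$. For $k\ge m$,
\begin{equation}\label{E:split}
x-\alpha_mz=\sum_{n\le k}\alpha_n(x_n-\delta_{mn}z)+\sum_{n>k}\alpha_n(x_n-u_n)+r_k,
\end{equation}
where $r_k=\sum_{n>k}\alpha_nu_n$ belongs to $M_k$ and tends to $0$. If $\lambda\in\Lambda_l$ and $k\ge\max(l,m)$, the definitions of $h^m_{l,k}$ and $U_n$ give
\[
q_l\bigl(T_{k,\lambda}(x-\alpha_mz)\bigr)\le Ch^m_{l,k}+C2^{-k}+q_l(T_{k,\lambda}r_k).
\]
The right side tends to $0$ along $I_m$, by \eqref{E:head} and (c). Each $\lambda$ lies in $\Lambda_l$ for all large $l$, so the proof is complete.
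\end{proof}

\section{The criteria for $\U$-frequently hypercyclic subspaces}\label{S:U}

Fix a base $(V_r)_{r\ge1}$ of non-empty open subsets of $Y$. Here and in Section~\ref{S:C} we use Theorem~\ref{T:follow} through one observation. If $0\ne x\in M$, then $a_m(x)\neq0$ for some $m$. The properties we want are invariant under non-zero scalars, so we may assume $a_m(x)=1$. Every non-empty open $V\subset Y$ contains $V_r+W$ for some $r$ and some neighbourhood $W$ of $0$. For this $r$ and each $\lambda$,
\begin{equation}\label{E:transfer}
T_{k,\lambda}z\in V_r\ \Longrightarrow\ T_{k,\lambda}x\in V\qquad\text{for all large }k\in I_m.
\end{equation}
It therefore suffices to choose $\phi$ so that $z$ keeps its property along every $\phi$-set.

\begin{theorem}[{\bf From one $\U$-frequently hypercyclic vector to a subspace}]\label{T:oneU}
Let $(T_n)$ be a sequence in $L(X,Y)$, and let $(n_k)$ be strictly increasing and satisfy condition {\rm(A)} of Theorem~\ref{T:U}. Assume that for some $z\in X$ all the sets $B_r=\{n_k:T_{n_k}z\in V_r\}$ have positive upper density. Then $(T_n)$ has a $\U$-frequently hypercyclic subspace.
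\end{theorem}

\begin{proof}
Fix $0<d_r<\overline{\operatorname{dens}}(B_r)$. Choose $\phi(k)$ so large that for each $r\le k$ there is $N\in[n_k,n_{k+\phi(k)}]$ with
\[
\#(B_r\cap[n_k,N])>d_r(N+1).
\]
Then $B_r\cap\{n_k:k\in I\}$ has upper density at least $d_r$ for every $r$ and every $\phi$-set $I$. Apply Theorem~\ref{T:follow} to the single sequence $(T_{n_k})$, and conclude by \eqref{E:transfer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:U}]
Assume (A). Since $|n_k-n_i|\ge|k-i|$, the sequence $(T_{n_k})$ satisfies (FUC) with the maps $S_{n_k}$. So it has a frequently hypercyclic vector $z$. If $\{k:T_{n_k}z\in V_r\}$ has lower density $c>0$, then $B_r$ has upper density at least $c\cdot\overline{\operatorname{dens}}(n_k)>0$. Thus Theorem~\ref{T:oneU} applies.

Assume (B), and let $X'$ be the closure of the subspace $\{x:T_{n_k}x\to0\}$. It contains $M_0$. It also contains every $S_iy$, because $T_kS_iy$ is the term of index $k-i$ in the series $\sum_{j=1}^kT_kS_{k-j}y$ and so tends to $0$. Hence the restrictions of the $T_n$ to $X'$ satisfy (FUC). By the Banach--Steinhaus theorem they satisfy (A) with $M_k=M_0$.
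\end{proof}

\section{The criteria for common hypercyclic subspaces}\label{S:C}

\begin{theorem}[{\bf From one common hypercyclic vector to a subspace}]\label{T:oneC}
Let $\Lambda$ be a topological space with a chain $(\Lambda_l)$ of compact sets. Let $T_{k,\lambda}\in L(X,Y)$ be such that all the maps $\lambda\mapsto T_{k,\lambda}x$ are continuous and conditions {\rm(b)} and {\rm(c)} of Theorem~\ref{T:follow} hold. If the family has a common hypercyclic vector $z$, then it has a common hypercyclic subspace.
\end{theorem}

\begin{proof}
Condition (a) holds by the Banach--Steinhaus theorem. A dense sequence in $Y$ visits each $V_r$ infinitely often. So, for all $k$ and $r$, the open sets $\{\lambda:T_{j,\lambda}z\in V_r\}$ with $j\ge k$ cover $\Lambda_k$. By compactness there is $\phi(k)$ such that, for each $r\le k$, those with $k\le j\le k+\phi(k)$ already cover $\Lambda_k$. Consequently, for all $\lambda$ and $r$, every $\phi$-set contains infinitely many $j$ with $T_{j,\lambda}z\in V_r$. Apply Theorem~\ref{T:follow}, and conclude by \eqref{E:transfer}.
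\end{proof}

It remains to recall why (CHC) provides the vector $z$.

\begin{lemma}\label{L:CS}
A family satisfying {\rm(CHC)} has a common hypercyclic vector.
\end{lemma}

\begin{proof}
Fix $K=[a,b]\subset\Lambda$ with $a<b$, a vector $y$ in the corresponding set $Y_0$, a continuous seminorm $q$ on $Y$ and $\varepsilon>0$. Put
\[
O=\{x\in X:\ \text{for each }\lambda\in K\text{ there is }k\ge1\text{ with }q(T_{k,\lambda}x-y)<4\varepsilon\}.
\]
By the Banach--Steinhaus theorem, $(\lambda,x)\mapsto T_{k,\lambda}x$ is continuous on $K\times X$. As $K$ is compact, $O$ is open. Countably many sets of this form suffice to ensure common hypercyclicity, so by Baire's theorem we only need to show that $O$ is dense.

Let $C$ correspond to $q$ and $\varepsilon$ in (1) and (2), and let $(\delta_k)$ be as in (3). The series $\sum\delta_k$ diverges on some residue class modulo $C$. Given $N\in\N$, we can therefore find $N\le k_1<\dots<k_L$ in that class and $a=\mu_0<\dots<\mu_L=b$ with $\mu_i-\mu_{i-1}<\delta_{k_i}$. Put $w_N=\sum_{j=1}^LS_{k_j,\mu_j}y$. By (5), $w_N\to0$ as $N\to\infty$.

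Let $\lambda\in[\mu_{i-1},\mu_i]$. In $T_{k_i,\lambda}w_N$, estimate the sum over $j<i$ by (1), the sum over $j>i$ by (2), and the term $j=i$ by (3). This gives $q(T_{k_i,\lambda}w_N-y)<3\varepsilon$. By (4), for each $x\in X_0$ we have $x+w_N\in O$ when $N$ is large. Hence $O$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
Take a chain of compact subintervals of $\Lambda$. Condition (4) of (CHC) gives (b). In case (A), condition (c) is immediate. In case (B), it holds with $M_k=M_0$, by the Banach--Steinhaus theorem applied for each $\lambda$ separately. Lemma~\ref{L:CS} and Theorem~\ref{T:oneC} finish the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AABF} N. G. Albuquerque, T. R. Alves, G. Botelho and V. V. F\'avaro, \emph{On hypercyclic and (common) upper frequently hypercyclic subspaces}, arXiv:2605.07563.

\bibitem{Barbosa} A. Barbosa, \emph{On the criterion for hypercyclic subspaces}, arXiv:2612.05891.

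\bibitem{Bayart} F. Bayart, \emph{Common hypercyclic subspaces}, Integral Equations Operator Theory \textbf{53} (2005), 467--476.

\bibitem{BM} J. B\`es and Q. Menet, \emph{Existence of common and upper frequently hypercyclic subspaces}, J. Math. Anal. Appl. \textbf{432} (2015), 10--37; arXiv:1409.0995.

\bibitem{BG} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic operators and vectors}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 383--404; erratum, \textbf{29} (2009), 1993--1994.

\bibitem{BGsub} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Frequently hypercyclic subspaces}, Monatsh. Math. \textbf{168} (2012), 305--320.

\bibitem{Chan} K. C. Chan, \emph{Hypercyclicity of the operator algebra for a separable Hilbert space}, J. Operator Theory \textbf{42} (1999), 231--244.

\bibitem{CS} G. Costakis and M. Sambarino, \emph{Genericity of wild holomorphic functions and common hypercyclic vectors}, Adv. Math. \textbf{182} (2004), 278--306.

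\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear Chaos}, Universitext, Springer, London, 2011.

\bibitem{LM} F. Le\'on-Saavedra and V. M\"uller, \emph{Hypercyclic sequences of operators}, Studia Math. \textbf{175} (2006), 1--18.

\bibitem{Lopez} A. L\'opez-Mart\'inez, \emph{Recurrent subspaces in Banach spaces}, Int. Math. Res. Not. IMRN (2024), no.~11, 9067--9087.

\bibitem{Menet} Q. Menet, \emph{Hypercyclic subspaces and weighted shifts}, Adv. Math. \textbf{255} (2014), 305--337.

\bibitem{Menet2} Q. Menet, \emph{Existence of common hypercyclic subspaces for the derivative operator and the translation operators}, arXiv:1611.08564.

\bibitem{Montes} A. Montes-Rodr\'iguez, \emph{Banach spaces of hypercyclic vectors}, Michigan Math. J. \textbf{43} (1996), 419--436.

\bibitem{Petersson} H. Petersson, \emph{Hypercyclic subspaces for Fr\'echet space operators}, J. Math. Anal. Appl. \textbf{319} (2006), 764--782.

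\end{thebibliography}

\end{document}
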